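# Fixed initial segments of models of set theory by a single Henkin construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enayat, Kaufmann and McKenzie proved that the theory of the largest initial segments fixed pointwise by automorphisms of models of MOST is exactly MOST + $\Delta_0^{\mathcal P}$-Collection. We give a short proof. One Henkin construction builds the ambient model together with its automorphism, and it covers all three of their classes of countable models. We also show that not every countable model of this theory is such a segment, which answers their Question 5.1.

## 1. Introduction

For an automorphism $j$ of a model $M$ of set theory, put
$$I_{\rm fix}(j)=\{x\in M: j(y)=y\text{ for all }y\in \mathrm{TC}(\{x\})\}.$$
Let $\mathcal C$ be the class of structures $I_{\rm fix}(j)$, where $M\models\mathrm{MOST}$ and $j$ is nontrivial and fixes every finite ordinal of $M$. Let $T=\mathrm{MOST}+\Delta_0^{\mathcal P}$-Collection.

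**Previous results.** The main theorem of Enayat, Kaufmann and McKenzie [EKM] is that the theory of $\mathcal C$ is exactly $T$. They show that every member of $\mathcal C$ satisfies $T$ (their Theorem A). They also show that a countable model of $T$ lies in $\mathcal C$ if it is transitive, recursively saturated, or a model of ZFC (their Theorem B). McKenzie and Enayat [ME] added the countable models of $T+\Sigma_1^{\mathcal P}$-Foundation, which include the $\omega$-standard ones.

The proofs of the hard direction known to me have two stages.

1. The given model is made a topless cut of another model of $T$. The three cases of Theorem B use, respectively, Friedman's theorem on power admissible sets [Fr], a new self-embedding theorem, and Hutchinson's theorem [Hu]. The paper [ME] develops power admissible covers for this stage.
2. The automorphism comes from a Paris–Mills iterated ultrapower. This requires a specially constructed ultrafilter, a partial Łoś theorem, and the Erdős–Rado and Baumgartner partition theorems inside MOST.

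**What is new.** We replace both stages by one construction, which uses none of these results. Its only combinatorial ingredient is Cantor's theorem. It gives the following.

**Theorem 1.**

(a) *Every member of $\mathcal C$ satisfies $T$.*

(b) *Let $I\models T$ be countable. If $I$ is $\omega$-standard, or if the standard integers are not definable in $I$ without parameters, then $I\in\mathcal C$. In particular, $I\in\mathcal C$ if $I$ is transitive, recursively saturated, or a model of ZFC.*

(c) *Every consistent extension of $T$ in the language of set theory has a model in $\mathcal C$. Hence the theory of $\mathcal C$ is exactly $T$.*

Part (c) follows from (a) and (b) by taking a countable recursively saturated model. The next result shows that (b) needs some hypothesis. It answers [EKM, Question 5.1] and [ME, Question 5.11] negatively.

**Theorem 2.** *Some countable model of $T$ has no proper powerset-preserving end extension satisfying MOST, and so is not in $\mathcal C$.*

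Theorem 1 is proved in §§2–4 and Theorem 2 in §5. The independent §6 gives a short proof of the remaining principal result of [EKM], their Theorem C. I do not reprove their auxiliary results on the full fixed-point set or on elementarity of the ambient model.

**Credit.** The proof of (a) is a condensed form of the one in [EKM]. The notion of consistency in §4 comes from Barwise compactness, as used for end extensions in [Ba] and [Fr]. Expressing types by infinitary formulas goes back to Scott and Karp. Extending a partial automorphism over a cut, and moving points by counting types, is the method of Kotlarski, Smoryński and Vencovská (see [Sm] and [KS, Chapter 8]), which Togha [To] adapted to ZFC. Here that method is applied to the set models witnessing consistency, before any end extension exists.

## 2. Preliminaries

Mac consists of Extensionality, Empty Set, Pairing, Union, Infinity, Power Set, transitive containment, $\Delta_0$-Separation, set Foundation and the well-ordering principle. MOST adds $\Sigma_1$-Separation and $\Delta_0$-Collection. A formula is $\Delta_0^{\mathcal P}$ if its quantifiers are bounded by $\in$ or $\subseteq$. The theory $\mathrm{ZFC}^-$ is ZFC without Power Set, formulated with Collection and the well-ordering principle.

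We use three basic facts from Mathias [Ma, 3.14–3.18 and 6.15].

- MOST is equivalent to Mac plus Axiom H: for each $u$, some transitive set includes every transitive set that injects into $u$.
- MOST contains Kripke–Platek set theory with $\Pi_1$-Foundation. It proves $\Pi_1$-Separation and Mostowski's collapsing lemma.
- $T$ proves $\Pi_1$-Collection, and hence $\Sigma_2$-Collection.

Define
$$h(u)=\{x: x\subseteq z\text{ for some transitive }z\text{ that injects into }u\}.$$
This class is transitive. If $u$ is transitive, then every subset of $u$ belongs to it.

In MOST, $h(u)$ is a set. For infinite $u$ it is $H_{|u|^+}$. By the usual arguments it is then closed under subsets and satisfies $\mathrm{ZFC}^-$. It is correct about transitive closures and injections, and therefore about the relation $v=h(t)$.

"$h^n(t)$ exists" means that there is a sequence $s$ with $s_0=t$ and $s_{i+1}=h(s_i)$ for all $i<n$. This condition on $s$ is $\Sigma_2$: the inclusions $s_{i+1}\subseteq h(s_i)$ are $\Sigma_1$, and the reverse inclusions are $\Pi_1$.

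An external subset $N$ of a model $K$ is *transitive* if it contains all $K$-members of its elements. It is *closed under subsets* if it contains all $K$-subsets of its elements. When both hold, $K$ is a *powerset-preserving end extension* of $N$, and $\Delta_0^{\mathcal P}$ formulas are absolute between the two.

**Lemma 3.** *Let $K$ satisfy MOST or $\mathrm{ZFC}^-$. Let $N\subseteq K$ be transitive and closed under pairs, with $\omega^K\in N$. Suppose every $x\in N$ is a subset of a transitive $u\in N$ such that $h(u)$ exists in $K$ and belongs to $N$. Then $N$ is closed under subsets and satisfies MOST.*

*Proof.* Every subset of $x$ belongs to $h(u)$, and hence to $N$. So $N$ satisfies $\Delta_0$-Separation, and it contains $\bigcup x\subseteq u$ and $\mathcal P(x)\subseteq h(u)$. It contains the well-orderings of $x$, which are subsets of $\mathcal P(\mathcal P(x))$. The set $h(u)$ witnesses Axiom H for $x$. The other axioms of Mac are immediate. ∎

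## 3. Proof of Theorem 1(a)

Let $I=I_{\rm fix}(j)\subsetneq M$ be in $\mathcal C$. It is transitive and closed under TC. A set whose members are all fixed is itself fixed, so:

$$\text{any set of }M\text{ whose members all lie in }I\text{ belongs to }I.\tag{1}$$

Thus $I$ contains $\omega^M$ and is closed under pairs.

Let $u\in I$, and let $f\in M$ inject a transitive set $z$ into $u$. Then $f$ is an isomorphism from $(z,\in)$ onto some $(A,R)$ with $A\subseteq u$, and $A,R\in I$ by (1). Since $f^{-1}$ is the unique transitive collapse of $(A,R)$, it is fixed by $j$. The members of $A$ are fixed, so the members of $z$ are fixed, and hence lie in $I$. Two applications of (1) give $h(u)\in I$. By Lemma 3, $I$ is closed under subsets and satisfies MOST.

Choose an infinite transitive $w\in M\setminus I$. We have just seen that $w$ injects into no member of $I$. So every member of $I$ injects into $w$, and $I\subseteq W:=h(w)$.

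Suppose $I\models\forall x\in a\,\exists y\,\varphi(x,y)$, where $\varphi$ is $\Delta_0^{\mathcal P}$. In $M$, let $b$ be the set of $y\in W$ such that, for some $x\in a$, $y$ has least $|\mathrm{TC}(y)|$ among the witnesses for $x$ in $W$. This set exists because it is definable over $W$, and it contains a witness for every $x\in a$. Each $y\in b$ satisfies $|\mathrm{TC}(y)|\le|\mathrm{TC}(y')|$ for some $y'\in I$, so $y\in h(\mathrm{TC}(y'))\subseteq I$. By (1), $b\in I$. This proves Collection. ∎

## 4. Proof of Theorem 1(b)

Fix $I$ as in (b). The formula "$h^n(t)$ exists for all $t$" defines an initial segment of $\omega^I$ containing the standard integers. So there is $\nu\le\omega^I$, greater than every standard integer, such that
$$I\models\forall t\ \forall n<\nu\ (h^n(t)\text{ exists}).\tag{2}$$
This is our only use of the hypothesis about standard integers.

### Consistency inside $I$

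Work in $I$. Consider $L_{\infty\omega}$ in the vocabulary with $\in$, a constant $\dot x$ for each set $x$, and further constants $c_0,c_1,\dots$. Syntax and satisfaction in set structures are $\Delta_1$, by the usual recursions on subformulas [Ba, III.1].

A *model* is a set structure, not necessarily well-founded. It interprets set-many constants, and we give arbitrary values to further constants when needed. A class of sentences is *consistent* if each of its subsets has a model.

**Lemma 4.** *Let $\Gamma$ be a $\Pi_1$ class of sentences and $\Phi$ a set of sentences. Suppose $\Gamma+\varphi$ is inconsistent for each $\varphi\in\Phi$. Then there is a set $g\subseteq\Gamma$ whose models satisfy no member of $\Phi$.*

*Proof.* The statement "$g\subseteq\Gamma$ and $g+\varphi$ has no model" is $\Pi_1$. Collect witnesses for all $\varphi\in\Phi$ into a set $C$, and form $\Gamma\cap\bigcup C$ by $\Pi_1$-Separation. ∎

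Let $\Gamma_0$ be the $\Pi_1$ class of the following sentences.

- **(G1)** The axioms of $\mathrm{ZFC}^-$, and "$c_0$ is transitive and $h^n(c_0)$ exists for all $n<\dot\nu$".
- **(G2)** For each $x$, the sentences $\dot x\in c_0$ and $\forall v\,(v\in\dot x\leftrightarrow\bigvee_{y\in x}v=\dot y)$, and $\dot x\ne\dot y$ for each $y\neq x$.
- **(G3)** Whenever $h(u)\subseteq w$, the sentence "$\dot u$ injects into every transitive set that does not belong to $\dot w$".

This class is consistent. Given a set $g\subseteq\Gamma_0$, choose an infinite transitive $t$ containing every set named in $g$. By (2) and $\Sigma_2$-Collection, some transitive $r$ contains the sequences $\langle h^i(t):i\le n\rangle$ for all $n<\nu$. Then $(h(r),\in)$ is a model of $g$, with $c_0$ interpreted as $t$ and $\dot x$ as $x$. The sentences (G3) hold because cardinalities are comparable.

### Conditions

Now step outside $I$. A *Henkin constant* is a $c_i$ with $i$ standard. An *ordinary sentence* is a standard first-order sentence in $\in$, the Henkin constants and the $\dot x$ for $x\in I$. We identify it with its code in $I$.

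Let $L_n$ be the class, in $I$, of infinitary formulas that contain no $c_i$ and have free variables among $v_0,\dots,v_{n-1}$. Consider triples $p=(F,\bar a,\bar b)$, where $F$ is a finite set of ordinary sentences and $\bar a,\bar b$ are tuples of Henkin constants of the same standard length $n$. Put
$$\Gamma_p=\Gamma_0\cup F\cup\{\psi(\bar a)\leftrightarrow\psi(\bar b):\psi\in L_n\}.$$
We read $\psi(\bar a)$ as $\exists\bar v\,(\bar v=\bar a\wedge\psi)$, so $\Gamma_p$ is plainly a $\Pi_1$ class of $I$.

Call $p$ a *condition* if $I$ regards $\Gamma_p$ as consistent. The intention is that the automorphism will send $\bar a$ to $\bar b$. A sentence *can be added* to $p$ if putting it into $F$ gives a condition.

**Lemma 5.** *Let $p=(F,\bar a,\bar b)$ be a condition and $c$ a Henkin constant. Let $d,e$ be distinct Henkin constants that differ from $c$ and do not occur in $\Gamma_p$.*

(i) *For each ordinary $\sigma$, either $\sigma$ or $\neg\sigma$ can be added. If $\exists v\,\sigma(v)$ is in $F$, then $\sigma(d)$ can be added.*

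(ii) *If "$c\in\dot x$" is in $F$, then $c=\dot y$ can be added for some $y\in x$.*

(iii) *Both $(F,\bar ac,\bar bd)$ and $(F,\bar ad,\bar bc)$ are conditions.*

(iv) *If "$c$ is transitive" is in $F$, then either $c=\dot x$ can be added for some $x\in I$, or $(F\cup\{d\in c,\ d\ne e\},\bar ad,\bar be)$ is a condition.*

*Proof.* Work in $I$. Part (i) is the usual Henkin step. Part (ii) follows from (G2) and Lemma 4 with $\Phi=\{c=\dot y:y\in x\}$.

For (iii) and (iv), fix sets $g\subseteq\Gamma_p$ and $s\subseteq L_{n+1}$. It suffices to satisfy $g$ together with the new requirements, where the new equivalences are restricted to $\psi\in s$.

The *$s$-type* of an $(n+1)$-tuple is the set of formulas in $s$ that it satisfies. For $q\subseteq s$, let
$$\chi_q=\exists v_n\Big(\bigwedge q\ \wedge\ \neg\bigvee(s\setminus q)\Big)\in L_n.$$
By Power Set and $\Sigma_1$-Replacement, these formulas form a set. Since $\Gamma_p$ is consistent, there is a model $B$ of $g$ in which $\chi_q(\bar a)\leftrightarrow\chi_q(\bar b)$ holds for all $q\subseteq s$. Hence:

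$$\text{for each }x\in B\text{ there is }y\in B\text{ such that }\bar ax\text{ and }\bar by\text{ have the same }s\text{-type}.\tag{3}$$

For (iii), apply (3) to $x=c^B$ and interpret $d$ as $y$. The other half is symmetric.

For (iv), suppose that no sentence $c=\dot x$ can be added. Put $u=\mathcal P(\mathcal P(s))$ and $w=h(u)$. Before choosing $B$, enlarge $g$ by Lemma 4 so that its models satisfy $c\neq\dot x$ for all $x\in w$. Also include $F$, (G1), the sentences (G2) whose named sets lie in $\mathrm{TC}(\{u,w\})$, and (G3) for $u,w$.

Then $B$ satisfies that $c$ is transitive and $c\notin\dot w$, and therefore that $\dot u$ injects into $c$. So $c^B$ has at least $|u|$ members in $B$. There are at most $|\mathcal P(s)|<|u|$ different $s$-types. Thus $c^B$ has members $x\ne x'$ for which $\bar ax$ and $\bar ax'$ have the same $s$-type. By (3), some $\bar by$ has this type too. Interpret $e$ as $y$, and $d$ as one of $x,x'$ that differs from $y$. ∎

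### The model and its automorphism

Start with the condition $(\varnothing,c_0,c_0)$. Since $I$ is countable, Lemma 5 describes countably many tasks. Build an $\omega$-sequence of conditions by visiting each task infinitely often and performing it whenever its hypothesis holds. Each theory $\Gamma_p$ in the sequence entails the earlier ones.

Each set $F$ has a model in $I$, and so has an actual model. By (i), the union of these sets is a complete consistent Henkin theory. Let $K$ be its term model. Every ordinary sentence entailed by a subset of one of the $\Gamma_p$ holds in $K$, because its negation can never be added. In particular, $K\models\mathrm{ZFC}^-$.

By (G2) and (ii), the map $x\mapsto\dot x^K$ embeds $I$ onto a transitive subset of $K$. Identify $I$ with its image, and write $c_0$ for $c_0^K$. Then $\omega^K=\omega^I$ and $I\subseteq c_0$. By Foundation, $c_0\notin I$.

Let $j$ be the union of the maps $\bar a^K\mapsto\bar b^K$. These maps preserve all first-order formulas with parameters from $I$. By (iii), $j$ is total and onto. So $j$ is an automorphism of $K$ that fixes $c_0$ and every element of $I$. By (iv):

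$$\text{every transitive set in }K\setminus I\text{ has a member moved by }j.\tag{4}$$

Finally, let $N\subseteq K$ be the union of the sets $h^n(c_0)$ for standard $n$. These sets exist by (G1) and are fixed by $j$. Each is transitive, and all its subsets belong to the next one. So $N\models\mathrm{MOST}$ by Lemma 3, and $j$ restricts to an automorphism of $N$.

If $x\in I$, then $\mathrm{TC}(\{x\})\subseteq I$ is fixed pointwise. If $x\in N\setminus I$, then (4) applies to $\mathrm{TC}(\{x\})$. Hence $I_{\rm fix}(j{\restriction}N)=I$. The restriction is nontrivial because $c_0\in N\setminus I$. Thus $I\in\mathcal C$, and Theorem 1 is proved. ∎

*Remark.* The proof also covers the models of $T+\Sigma_1^{\mathcal P}$-Foundation treated in [ME]. The formula "$h^n(t)$ exists" is $\Sigma_2$, hence $\Sigma_1^{\mathcal P}$ [Ma, 6.12]. So there is a least $k\le n$ for which $h^{n-k}(t)$ exists, and it must be $0$. Thus (2) holds with $\nu=\omega^I$.

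## 5. Proof of Theorem 2

Let $S_n$ be $\mathrm{ZFC}^-$ + "$h^n(\omega)$ exists". MOST proves
$$\forall n\in\omega\ \big(h^n(\omega)\text{ exists}\rightarrow\mathrm{Con}(S_n)\big),\tag{5}$$
because $h^{n+1}(\omega)$ contains the sequence $\langle h^i(\omega):i\le n\rangle$ and so satisfies $S_n$.

For each standard $n$, the theory $S_n$ is consistent. By Gödel's second incompleteness theorem, so is $S_n+\neg\mathrm{Con}(S_n)$. By compactness there are a countable $K\models\mathrm{ZFC}^-$ and a nonstandard $m\in\omega^K$ with
$$K\models h^m(\omega)\text{ exists}\ \wedge\ \neg\mathrm{Con}(S_m).$$
Put
$$J=\{i\in\omega^K:i<m-k\text{ for all standard }k\},\qquad I=\bigcup_{i\in J}h^i(\omega).$$
Since $J$ is closed under successor, Lemma 3 shows that $I$ is closed under subsets and satisfies MOST.

Suppose $I\models\forall x\in a\,\exists y\,\varphi$, with $\varphi$ a $\Delta_0^{\mathcal P}$ formula. In $K$, take the least $i$ such that $h^i(\omega)$ contains witnesses for all $x\in a$. Then $i\le m-k$ for every standard $k$, so $i\in J$ and $h^i(\omega)\in I$. Hence $I\models T$.

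Now suppose that $N\models\mathrm{MOST}$ is a proper powerset-preserving end extension of $I$. Let $z\in N$ be transitive and inject into some $u\in I$. Its copy $(A,R)$ with $A\subseteq u$ belongs to $I$, and has a transitive collapse there. By uniqueness of the collapse, $z\in I$.

Consequently $I$ and $N$ agree on $h(u)$ for $u\in I$. The same argument applies to $I$ and $K$. As in §3, we also get $I\subseteq W:=h^N(w)$ for any infinite transitive $w\in N\setminus I$.

In $N$, form the set
$$D=\{i\in\omega:W\models h^i(\omega)\text{ exists}\}.$$
It includes $J$, since the required sequences lie in $I$. The proper cut $J$ is not a set of $N$, so $D$ contains some $i\ge m-k$ with $k$ standard. Then $h^i(\omega)$ exists in $N$. Applying $h$ another $k$ times shows that $h^m(\omega)$ exists in $N$.

By (5), $N\models\mathrm{Con}(S_m)$. This is impossible, because $N$, $I$ and $K$ have the same natural numbers with the same arithmetic. Finally, $I\notin\mathcal C$, since by §3 every member of $\mathcal C$ has such an extension $N$. ∎

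## 6. Theorem C of [EKM]

We follow the plan of [En] and [EKM]: adjoin indiscernibles, then identify the extension with the original model. One family of Erdős–Rado colourings replaces the four ultrafilter properties used in [EKM], and no satisfaction classes are needed.

**Theorem 6** ([EKM])**.** *Let $M$ be a countable recursively saturated model of ZFC. Let $O$ be a proper initial segment of its ordinals that contains $\omega^M$, is closed under cardinal exponentiation, and has no least ordinal above it. There is a group embedding $g\mapsto\check g$ of $\mathrm{Aut}(\mathbb Q,<)$ into $\mathrm{Aut}(M)$ such that, for each nontrivial $g$, $O$ is the longest initial segment of ordinals fixed pointwise by $\check g$.*

The last condition on $O$ is part of [EKM, Definition 3.2], and is clearly necessary.

*Proof.* Call an ordinal of $M$ *large* if it is not in $O$. For large $\lambda$ and standard $n$, there is a large cardinal $\kappa$ with $\beth_n(\kappa)<\lambda$. Indeed, the ordinal $\{\alpha<\lambda:\beth_n(|\alpha|)<\lambda\}$ includes $O$, so it contains a large $\alpha$, and we take $\kappa=|\alpha|$.

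By reflection and recursive saturation, every element of $M$ lies in some $V_\alpha^M\prec M$. Write $\bar a\equiv_\kappa\bar b$ if
$$\forall z\in H_\kappa\,\big(\varphi(\bar a,z)\leftrightarrow\varphi(\bar b,z)\big)$$
holds for every standard parameter-free formula $\varphi$.

**Indiscernibles.** Enumerate $M$ as $m_1,m_2,\dots$. We choose large cardinals $\kappa_0>\kappa_1>\cdots$, coinitial among the large ordinals, and sets $\kappa_0=X_0\supseteq X_1\supseteq\cdots$ in $M$, with $X_n$ of order type $\kappa_n$. We require
$$(m_1,\dots,m_n,\bar x)\equiv_{\kappa_n}(m_1,\dots,m_n,\bar y)\tag{6}$$
for all increasing tuples $\bar x,\bar y$ from $X_n$ of the same length at most $n$.

At stage $n\geq1$, take a large $\kappa_n$ with $\beth_{n+1}(\kappa_n)<\kappa_{n-1}$, and with $\kappa_n<m_n$ if $m_n$ is a large ordinal. Take $V_\alpha^M\prec M$ containing $\kappa_0,m_1,\dots,m_n$. In $M$, colour each increasing $n$-tuple $\bar x$ from $X_{n-1}$ by the type of $(m_1,\dots,m_n,\bar x)$ over $H_{\kappa_n}$ in $V_\alpha$. There are at most $\mu=\beth_2(\kappa_n)$ colours. The Erdős–Rado theorem $\beth_{n-1}(\mu)^+\to(\mu^+)^n_\mu$ supplies a homogeneous $X_n$ of order type $\kappa_n$. Shorter tuples from $X_n$ extend to $n$-tuples, so (6) holds.

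By compactness, some $M^*\succ M$ contains an increasing family $(e_q)_{q\in\mathbb Q}$ of elements lying in every $X_n$. By (6) and elementarity, this family is indiscernible over $M$. Let $N$ consist of all values $f(\bar e)$, where $f\in M$ is a function on some $X_0^k$ and $\bar e$ is an increasing $k$-tuple from the family.

Collection, Choice and the Tarski–Vaught test give $M\prec N\prec M^*$. The model $N$ is countable. The group $\mathrm{Aut}(\mathbb Q,<)$ acts on it by automorphisms $\hat g$ that fix $M$ pointwise and send $e_q$ to $e_{g(q)}$.

Since $f(\bar e)\in\operatorname{ran}f$, each finite tuple of $N$ lies in some $V_\alpha^N$ with $V_\alpha^M\prec M$, and hence $V_\alpha^N\prec N$. Set structures in an $\omega$-nonstandard model are recursively saturated, by overspill. So $N$ is recursively saturated.

**An isomorphism.** For tuples of $N$, write $\bar a\sim\bar b$ if $\bar a\equiv_\kappa\bar b$ holds in $N$ for some large cardinal $\kappa\in M$. This equivalence relation has two properties.

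*If $\bar a\sim\bar b$ and $c\in N$, then $\bar ac\sim\bar bd$ for some $d\in N$.* Suppose $\bar a\equiv_\lambda\bar b$, and take a large $\kappa$ with $2^\kappa<\lambda$. For finitely many formulas $\varphi_i$, form $A_i=\{z\in H_\kappa:\varphi_i(\bar a,c,z)\}$ in $N$. The tuple consisting of $H_\kappa$ and the $A_i$ lies in $H_\lambda$. So the true statement
$$\exists v\bigwedge_i\forall z\in H_\kappa\,\big(\varphi_i(\bar a,v,z)\leftrightarrow z\in A_i\big)$$
transfers from $\bar a$ to $\bar b$. Recursive saturation gives $d$ with $\bar ac\equiv_\kappa\bar bd$.

*If $\bar a\in M$ and $c\in N$, then $\bar ac\sim\bar ac'$ for some $c'\in M$.* Write $c=f(\bar e)$. Choose $n$ at least the length of $\bar e$, with $f$ and the entries of $\bar a$ among $m_1,\dots,m_n$. Take an increasing $\bar x\in M$ from $X_n$ of the same length as $\bar e$. By (6) in $N$, the element $c'=f(\bar x)$ works.

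Back-and-forth now gives an isomorphism $\pi:M\to N$ with $\bar a\sim\pi(\bar a)$ for all $\bar a\in M$. Put $\check g=\pi^{-1}\hat g\pi$.

**The fixed segment.** Each $\xi\in O$ lies in $H_\kappa$ for every large cardinal $\kappa$. So $\xi\sim\pi(\xi)$ forces $\pi(\xi)=\xi$, and $\check g$ fixes $O$ pointwise.

Let $\lambda$ be large. We have $\lambda\equiv_\kappa\pi(\lambda)$ for some large $\kappa$. Choose $\kappa_n<\min(\kappa,\lambda)$, so that $\kappa_n<\pi(\lambda)$. The ordinals $\delta_q=\operatorname{otp}(X_n\cap e_q)$ are distinct and below $\kappa_n$, and $\hat g(\delta_q)=\delta_{g(q)}$. If $g(q)\ne q$, then $\check g$ moves $\pi^{-1}(\delta_q)<\lambda$. This also shows that the homomorphism $g\mapsto\check g$ is injective. ∎
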